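\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\K}{\mathbf{K}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\spc}{sp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
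\theoremstyle{remark}
\newtheorem{construction}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{thm}

\title{Classifying $\bA^1$-connected threefolds up to $\bA^1$-weak equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We work over an algebraically closed field of characteristic zero.

First, we show that $\bA^1$-connected smooth projective threefolds, and in particular all rational ones, are classified up to $\bA^1$-weak equivalence by the $\bA^1$-fundamental group, an orientation character and a fundamental class. This is the exact analogue of the homotopy classification of closed $3$-manifolds.

Second, for varieties of any dimension that are paved by affine spaces, we give a finite presentation of the $\bA^1$-fundamental group and prove a Whitehead theorem with no nilpotence hypothesis: a map is an $\bA^1$-weak equivalence as soon as it is an isomorphism on Chow groups.

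As an application, we answer a question of Asok, Kebekus and Wendt by exhibiting a Fano threefold that has the $\bA^1$-homotopy type of a $\bP^1$-bundle over $\bP^2$ and is $\bA^1$-$h$-cobordant to no projective bundle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Asok and Morel \cite{AM} proposed to classify $\bA^1$-connected smooth proper varieties as surgery theory classifies manifolds: first up to $\bA^1$-weak equivalence, and then up to $\bA^1$-$h$-cobordism. They treated rational surfaces, and found that the homotopy type of such a surface is determined by its $\bA^1$-fundamental sheaf of groups. Asok, Kebekus and Wendt \cite{AKW} took up the problem in dimension three, and classified $\bP^1$-bundles over $\bP^2$ up to $\bA^1$-weak equivalence.

This paper gives complete homotopy invariants for all $\bA^1$-connected smooth projective threefolds. The class contains every rational, stably rational or retract rational smooth projective threefold. The base field $k$ is algebraically closed of characteristic zero.

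\subsection{Classification up to $\bA^1$-weak equivalence}

Let $X$ be such a threefold, and put $\pi=\pi_1^{\bA^1}(X)$. The canonical bundle defines an \emph{orientation character} $w_X\in\Hom(\pi,\gm)/2=\Pic(X)/2$. There is also a \emph{fundamental class} $[X]$ in a twisted third homology group of a classifying space of $\pi$. It records the integrals over $X$ of the characteristic classes of the universal cover; see Definition~\ref{def:triple}.

\begin{thm}[= Theorem~\ref{thm:class} for $n=3$]\label{intro:class}
Let $X$ and $Y$ be $\bA^1$-connected smooth projective threefolds. An isomorphism $\varphi:\pi_1^{\bA^1}(X)\to\pi_1^{\bA^1}(Y)$ is induced by an $\bA^1$-weak equivalence if and only if $\varphi^*w_Y=w_X$ and $\varphi_*[X]=\pm[Y]$.
\end{thm}

Thus the higher homotopy sheaves, which are largely unknown even for $\bP^1\times\bP^2$, carry no further information. As for $3$-manifolds, the theorem reduces the classification to group theory, and does not provide a list. It holds in every dimension $n\geq3$ if $\pi$ is replaced by the Postnikov section $\tau_{\leq n-2}X$. The proof rests on Poincar\'e duality with local coefficients. Duality also shows that a map between such threefolds is an $\bA^1$-weak equivalence if it is an isomorphism on $\pi_1^{\bA^1}$ and has degree $\pm1$; see Theorem~\ref{thm:degreeone}.

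\subsection{Cellular varieties}

Call a smooth variety \emph{cellular} if it has a finite filtration by closed subsets whose successive differences, the \emph{cells}, are affine spaces. Examples are flag varieties and, more generally, smooth projective varieties with a $\gm$-action that has finitely many fixed points. For cellular varieties, Theorem~\ref{thm:pres} presents $\pi_1^{\bA^1}$ with one generator for each cell of codimension one and one relation for each cell of codimension two. Together with a non-abelian Nakayama lemma, this gives our second main result.

\begin{thm}[= Theorem~\ref{thm:whitehead}]\label{intro:whitehead}
Let $X$ and $Y$ be $\bA^1$-connected cellular varieties of any dimension, for instance projective ones. A morphism $X\to Y$ in the $\bA^1$-homotopy category is an isomorphism if and only if it induces an isomorphism of Chow groups.
\end{thm}

Over $\bC$, it follows that complex realization detects $\bA^1$-weak equivalences between these varieties. The difficulty lies in the fundamental group. It is never trivial for an $\bA^1$-connected smooth projective variety of positive dimension, and it need not be nilpotent for a cellular variety.

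\subsection{Classification up to cobordism}

The second of the questions in \cite[\S6]{AKW} asks whether a variety with the $\bA^1$-homotopy type of a projective bundle can fail to be $\bA^1$-$h$-cobordant to one. This happens already within the homotopy types studied there.

\begin{thm}[= Theorem~\ref{thm:bundles} and Corollary~\ref{cor:fano}]
A projective cellular threefold is $\bA^1$-weakly equivalent to a given $\bP^1$-bundle over $\bP^2$ if and only if their Chow rings are isomorphic. The blow-up of a smooth quadric threefold along a twisted cubic is $\bA^1$-weakly equivalent to a $\bP^1$-bundle over $\bP^2$, but it is not $\bA^1$-$h$-cobordant to any projective bundle.
\end{thm}

\subsection{Earlier work}

The model for Theorem~\ref{intro:class} is the classification of three-dimensional Poincar\'e complexes by Hendriks \cite{Hendriks}, see also Turaev \cite{Turaev}, and its extension to higher dimensions by Baues and Bleile \cite{BB}. Their strategy is to construct a map of degree one by obstruction theory and to conclude by duality, and we follow it. The new issue is that motivic obstruction theory produces unstable coefficients, whereas duality is only available after $\bP^1$-stabilization. A theorem of Bachmann \cite{Ba23}, which builds on his work with Yakerson, bridges the gap.

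Fundamental groups of projective spaces, toric varieties and projective bundles were computed in \cite{Morel,AD,Wendt,Asok}, and the abelian theory of cell decompositions is due to Morel and Sawant \cite{MS}. Asok, Bachmann and Hopkins \cite{ABH} proved a Whitehead theorem for nilpotent motivic spaces, in the tradition of Stallings and Dror. Commutators and nilpotence in the fundamental groups of motivic spheres are studied in the recent preprints \cite{Sph1,Sph2}, and we claim no priority for the auxiliary Lemma~\ref{lem:nilp}. Proposition~\ref{prop:quot} on quotient groups is not new, see \cite{CH} and the discussion in \cite[\S2]{Sph2}. We include a proof because it is short in our setting. The first question in \cite[\S6]{AKW} was answered by Hogadi and Yadav \cite{HY}.

\subsection{Structure of the paper}

Section~\ref{sec:local} sets up cohomology with local coefficients and duality. Section~\ref{sec:class} proves the classification theorem. Section~\ref{sec:groups} develops the group theory, independently of the two preceding sections, and Section~\ref{sec:cell} applies it to cellular varieties. Section~\ref{sec:bundles} treats $\bP^1$-bundles over $\bP^2$.

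\subsection{Notation and global conventions}

Sheaves, torsors and cohomology refer to the Nisnevich topology on smooth $k$-schemes. They are extended to essentially smooth schemes, such as fields over $k$, by passing to the limit. A \emph{space} is an $\bA^1$-local sheaf of spaces. When a variety is used as a space, it is replaced by its localization, and we write $\pi_i$ for $\pi_i^{\bA^1}$. A \emph{map} of varieties is a morphism in the $\bA^1$-homotopy category \cite{MV}. Connected spaces, and maps between them, are pointed.

A \emph{strong group} is a strongly $\bA^1$-invariant sheaf of groups. For a strong group $G$ and a torus $T$, put $G^T(U)=G(T\times U)$. The contraction $G_{-j}$ is the sheaf of pointed maps $\gm^{\wedge j}\to G$. The following results of Morel are used throughout.

\begin{fact}[{\cite[5.46, 6.1, 6.9, 6.13, 6.24, 7.13]{Morel}}]\label{fact:morel}\leavevmode
\begin{enumerate}
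\item The homotopy sheaves $\pi_i$, $i\geq1$, of a pointed space are strong groups. Abelian strong groups are strictly $\bA^1$-invariant, and form an exact abelian subcategory of abelian sheaves.
\item Sections of a strong group are determined by their generic values, and extend across closed subsets of codimension at least two.
\item If $Z$ is a connected space, then $\Omega_{\gm}Z$ is connected, with homotopy sheaves $(\pi_iZ)_{-1}$.
\item We have $\pi_1(\Sigma\gm^{\wedge2})=\K_2^{MW}$. Hence every pointed map from $\gm^{\wedge 2}$ to a strong group factors through a homomorphism from $\K^{MW}_2$.
\end{enumerate}
\end{fact}

By (3), $G^T$ is strong, and $G$-torsors on $T\times S$ are trivial if $S$ is henselian local. In particular, a short exact sequence of strong groups stays exact on sections over $T\times S$.

\section{Cohomology with local coefficients}\label{sec:local}

Let $\pi$ be a strong group. A \emph{$\pi$-module} is an abelian strong group $M$ with an action of $\pi$. Every space $Z$ over $B\pi$ has cohomology groups $H^i(Z;M)$. If $Z$ is a smooth variety, then a map to $B\pi$ is a $\pi$-torsor $\sP$, and $H^i(Z;M)$ is the cohomology of the sheaf $\sP\times^\pi M$. It then vanishes for $i>\dim Z$ and commutes with filtered colimits in $M$. The aim of this section is to compute the top two groups when $Z$ is projective.

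\subsection{Purity and the Hurewicz theorem}

We call $M$ \emph{small} if $M_{-2}=0$.

\begin{lem}[Vanishing]\label{lem:van}
Let $X$ be a smooth variety over $B\pi$, and let $M$ be a $\pi$-module.
\begin{enumerate}
\item If $M$ is small, then $H^i(X;M)=0$ for $i\geq2$.
\item If $X$ is cellular and $M_{-i}(k)=0$, then $H^i(X;M)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Z$ be smooth and closed of codimension $c$ in an open set $U\subseteq X$. Homotopy purity holds with local coefficients, because the deformation to the normal cone lies over $U$ and the assertion is local on $U$. If the normal bundle and the torsor are trivial on $Z$, we obtain $H^i_Z(U;M)=H^{i-c}(Z;M_{-c})$. Now (1) follows from the coniveau spectral sequence. If $Z$ is a cell, then this group is $M_{-c}(k)$ for $i=c$ and zero otherwise, which gives (2).
\end{proof}

\begin{lem}[Relative Hurewicz theorem]\label{lem:hur}
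Let $X\to Y$ be a map of connected spaces that is an isomorphism on $\pi:=\pi_1$, but is not an equivalence. Then there are $r\geq2$ and a $\pi$-module $M\neq0$ such that $H^r(Y,X;-)\cong\Hom_\pi(M,-)$ on $\pi$-modules.
\end{lem}
\begin{proof}
The fiber is connected. Let $M=\pi_{r-1}$ be its first non-zero homotopy sheaf. For $r=2$, this is the cokernel of $\pi_2X\to\pi_2Y$, so $M$ is abelian in all cases. The isomorphism is the edge map of the Serre spectral sequence.
\end{proof}

\subsection{Stabilization of coefficients}

The heart of the homotopy $t$-structure on the stable category $SH(k)$ consists of the \emph{homotopy modules} $\M=(\M_j)_{j\in\bZ}$. Here $\M_j$ is an abelian strong group, $(\M_j)_{-1}=\M_{j-1}$, and $\M\otimes\gm^{\wedge j}[i]$ represents $H^i(-;\M_j)$. The sphere spectrum $\one$ has $\pi_0\one=\K^{MW}$; see \cite{Mo04}.

Put $R=\Sigma^\infty\pi_+$. A \emph{stable $\pi$-module} is an $R$-module whose underlying spectrum lies in the heart. Stable $\pi$-modules form an abelian category, and $\M\mapsto\M_j$ is an exact functor to $\pi$-modules. Write $\sigma$ for the stabilization functor from $S^1$-spectra to $SH(k)$.

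\begin{fact}[{Bachmann, \cite[Thm.~1.1]{Ba23}}]\label{fact:bach}
In characteristic zero, the map $\pi_0\Omega^2_{\bP^1}\Sigma^2_{\bP^1}Z\to\pi_0\Omega^\infty_{\bP^1}\Sigma^\infty_{\bP^1}Z$ is an isomorphism for every pointed space $Z$.
\end{fact}

By Morel's Hurewicz theorem, this says that $\pi_0E\to(\pi_0\sigma E)_0$ becomes an isomorphism after two contractions, where $E$ is the $S^1$-suspension spectrum of $\gm^{\wedge2}\wedge Z$.

\begin{lem}[Stabilization]\label{lem:stab}
For every $\pi$-module $M$ and every integer $n$, there are a stable $\pi$-module $\M$ and morphisms of $\pi$-modules $M\leftarrow M'\to\M_n$ with small kernels and cokernels.
\end{lem}
\begin{proof}
The objects $\gm^{\wedge2}\wedge U_+$, with $U$ smooth, generate a localizing subcategory of $S^1$-spectra. Let $E\to M$ be the coreflection of $M$ into it. The subcategory is a tensor ideal, so the complementary localization is monoidal. Hence $E\to M$ is a map of modules over the suspension spectrum of $\pi_+$.

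One can construct $E$ as follows. Take the sum of all generators that map to $M$, and repeatedly attach cones along all maps from $S^i\wedge\gm^{\wedge2}\wedge U_+$, $i\geq0$, that become null in $M$. In the colimit, $\Omega^2_{\gm}E\to\Omega^2_{\gm}M=M_{-2}$ is an isomorphism on homotopy sheaves of degree at least zero. Both sides are connective, so it is an equivalence, and $E$ is the coreflection. In particular, $E$ is an iterated colimit of generators.

Put $M'=\pi_0E$ and $\M=\pi_0\sigma E$. Then $M'_{-2}=M_{-2}$. The functors $(\pi_0-)_{-2}$ and $(\pi_0\sigma-)_{-2}$ take colimits of connective spectra to colimits of sheaves. By Fact~\ref{fact:bach}, the equivariant map $M'\to\M_0$ is therefore an isomorphism after two contractions. Since contraction is exact, it only remains to shift the grading of $\M$.
\end{proof}

\subsection{Poincar\'e duality}

For a character $w:\pi\to\gm$ and a stable $\pi$-module $\M$, let $\M^w$ be $\M$ with the action in which $g$ acts as $\langle w(g)\rangle g$. Since $\langle a^2\rangle=1$, this depends only on $w$ modulo squares, and $(\M^w)^w=\M$. We regard homotopy modules as stable $\pi$-modules with trivial action.

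For the rest of this section, $X$ is an $\bA^1$-connected smooth projective variety of dimension $n$, $\pi=\pi_1X$, and $w\in\Hom(\pi,\gm)=\Pic(X)$ is the canonical class.

\begin{prop}[Duality]\label{prop:dual}
For $i=0,1$, there are isomorphisms, natural in the stable $\pi$-module $\M$,
\[
H^{n-i}(X;\M_n)\cong\Hom_{SH(k)}(\one[i],\,\one\otimes_R\M^w).
\]
\end{prop}
\begin{proof}
Let $p:X\to\Spec k$ be the structure map. Given a sheaf of groups $\Gamma$, a $\Gamma$-torsor $\sQ$ on $X$ and a $\Sigma^\infty\Gamma_+$-module $E$, form the twisted object
\[
E_\sQ=\Sigma^\infty_X\sQ_+\otimes_{p^*\Sigma^\infty\Gamma_+}p^*E\in SH(X).
\]
Twisting is compatible with external products and with change of group. The projection formula gives $p_\sharp E_\sQ=\Sigma^\infty\sQ_+\otimes_{\Sigma^\infty\Gamma_+}E$.

Let $\sP$ be the universal $\pi$-torsor on $X$. As $p$ is smooth and proper, we have $p_\sharp\simeq p_*(\Th(T_X)\otimes-)$; see \cite{Ayoub} or \cite[Thm.~2.4.50]{CD}. Therefore
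\begin{equation}\label{eq:atiyah}
\Sigma^\infty\sP_+\otimes_R\M^w\simeq p_*\bigl(\Th(T_X)\otimes(\M^w)_\sP\bigr).
\end{equation}

The object $\Th(T_X)\otimes(\M^w)_\sP[-n]$ is obtained by twisting the $(GL_n\times\pi)$-module $\Th(\bA^n)\otimes\M^w[-n]$ with the frame bundle and $\sP$. This module lies in the heart, so its action is determined by that of $\pi_0\Sigma^\infty(GL_n\times\pi)_+$. Since $SL_n$ is $\bA^1$-connected, $GL_n$ acts through $\langle\det\rangle$. The determinant of the frame bundle is induced from $\sP$ by $w^{-1}$. The two twists cancel, so the object is $(\M\otimes\gm^{\wedge n})_\sP$. Applying $\Hom(\one[i],-)$ to the right side of \eqref{eq:atiyah} thus gives $H^{n-i}(X;\M_n)$.

The localization of $\sP$ is the fiber of $X\to B\pi$, by \cite[Thm.~6.53]{Morel}, and is simply connected. Hence $\Sigma^\infty\sP_+\to\one$ has $2$-connective fiber. In degrees $i\leq1$, we may therefore replace the left side of \eqref{eq:atiyah} by $\one\otimes_R\M^w$.
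\end{proof}

\begin{cor}\label{cor:dual}\leavevmode
\begin{enumerate}
\item For homotopy modules $\N$, there is a unique natural isomorphism
\[
\textstyle\int_X:H^n(X;\N^w_n)\to\N_0(k)
\]
that is the degree map $CH^n(X)\to\bZ$ for $\N=\K^M$. Every natural transformation between these two functors is an integer multiple of $\int_X$.
\item Every stable $\pi$-module $\M$ has a quotient $\N^w$, with $\N$ a homotopy module, such that $H^n(X;\M_n)\to H^n(X;\N^w_n)$ is bijective.
\item Every stable $\pi$-module $\M$ is a quotient of a stable $\pi$-module $\mathbf F$ with $H^{n-1}(X;\mathbf F_n)=0$.
\end{enumerate}
The modules $\N$ in (2) and $\mathbf F$ in (3) depend only on $\pi$, $\M$ and $w$ modulo squares.
\end{cor}
\begin{proof}
For (1), note that $\pi_0(\one\otimes_R\N)=\N$. The functor $\N\mapsto\N_0(k)$ is represented by $\K^{MW}$, so its endomorphism ring is $GW(k)=\bZ$. The isomorphism of Proposition~\ref{prop:dual} gives $CH^n(X)\cong\bZ$. It agrees with the surjective degree map up to a sign, which we adjust.

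For (2), take $\N=\pi_0(\one\otimes_R\M^w)$.

For (3), put $E=R\otimes\M^w$ and $\mathbf F^w=\pi_0E$. The spectrum $\one\otimes_RE=\M^w$ lies in the heart, and $\one\otimes_R\tau_{\geq1}E$ is $1$-connective. Hence $\pi_1(\one\otimes_R\mathbf F^w)=0$.
\end{proof}

\section{Homotopy classification of $\bA^1$-connected varieties}\label{sec:class}

In this section, $X$ and $Y$ are $\bA^1$-connected smooth projective varieties of the same dimension $n\geq3$. The \emph{degree} of a map $f:X\to Y$ is the integer by which $f^*$ acts on $CH^n=\bZ$. We write $w_X$ for the canonical class modulo $2$. We first give a criterion for a map to be an equivalence, and then determine when such a map exists.

\subsection{Maps of degree one}

\begin{lem}[Invariance of the orientation character]\label{lem:wu}
If $f:X\to Y$ has degree $\pm1$ and is an isomorphism on Picard groups, then $f^*w_Y=w_X$.
\end{lem}
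\begin{proof}
The operation $\Sq^2:CH^{n-1}/2\to CH^n/2$ commutes with $f^*$. On the class of a curve $C$ with normalization $\widetilde C$, it has degree $\deg K_{\widetilde C}-K\cdot C$, so it is multiplication by the canonical class. Write $K_X=f^*(K_Y+L)$. It follows that $L$ has even degree on every curve in $Y$.

The generic point of $Y$ is $R$-equivalent to a $k$-point $y$, by \cite[Thm.~2.4.3]{AM}. Hence the diagonal is rationally equivalent to $y\times Y+\Gamma$, where $\Gamma$ is supported on $Y\times D$ for a divisor $D=\bigcup D_j$. Letting this correspondence act on $L$ gives $L=\sum(L\cdot C_j)D_j$, where the $1$-cycle $C_j$ is the fiber of $\Gamma$ over a general point of $D_j$. So $L$ is divisible by two.
\end{proof}

\begin{thm}[Maps of degree one]\label{thm:degreeone}
A map $f:X\to Y$ is an $\bA^1$-weak equivalence if and only if it has degree $\pm1$ and is an isomorphism on $\pi_i$ for $i\leq n-2$.
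\end{thm}
\begin{proof}
Only sufficiency needs proof. Identify both fundamental groups with $\pi$. The orientation characters agree by Lemma~\ref{lem:wu}. Let $\M$ be a stable $\pi$-module. We claim that $f^*$ is bijective on $H^i(-;\M_n)$ for all $i$.

For $i\leq n-2$, this group depends only on $\tau_{\leq n-2}$, and for $i>n$ it vanishes. For $i=n$, Corollary~\ref{cor:dual}(2) reduces the claim to the case $\M=\N^w$. By Corollary~\ref{cor:dual}(1), we have $\int_X\circ f^*=d\int_Y$ for an integer $d$ independent of $\N$. Taking $\N=\K^M$ shows that $d=\pm1$. For $i=n-1$, choose $\mathbf F\to\M$ as in Corollary~\ref{cor:dual}(3), with kernel $\mathbf F'$. On both varieties,
\[
H^{n-1}(-;\M_n)=\ker\bigl(H^n(-;\mathbf F'_n)\to H^n(-;\mathbf F_n)\bigr),
\]
so this case follows from the case $i=n$. Thus $H^*(Y,X;\M_n)=0$.

We also have $H^*(Y,X;M)=0$ if $M$ is small. Indeed, $H^0$ and $H^1$ depend only on $\pi$, and the higher groups of $X$ and $Y$ vanish by Lemma~\ref{lem:van}. Lemma~\ref{lem:stab} now gives $H^*(Y,X;M)=0$ for every $\pi$-module $M$, and Lemma~\ref{lem:hur} finishes the proof.
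\end{proof}

\subsection{The fundamental triple}

Put $P_X=\tau_{\leq n-2}X$, so that $P_X=B\pi_1X$ if $n=3$. Unlike a variety, $P_X$ may have higher cohomology with small coefficients. We remove it in a canonical way.

\begin{defn}[Effective models]
Let $P$ be a connected space. A space $Z$ over $P$ is \emph{effective} if $H^i(Z;M)=0$ for all $i\geq2$ and all small $\pi_1P$-modules $M$. An \emph{effective model} of $P$ is an effective space $P^e\to P$ whose fiber is simply connected and has small homotopy sheaves.
\end{defn}

Smooth varieties over $P$ are effective by Lemma~\ref{lem:van}.

\begin{lem}\label{lem:model}
If $P^e$ is an effective model of $P$, then every effective $Z\to P$ lifts to $P^e$, uniquely up to homotopy. In particular, $P^e$ is determined by $P$. The space $P_X$ has an effective model.
\end{lem}
\begin{proof}
Let $\Phi$ be the fiber of $P^e\to P$. The obstructions to existence and uniqueness of a lift lie in $H^{j+1}(Z;\pi_j\Phi)$ and $H^j(Z;\pi_j\Phi)$ for $j\geq2$, and these groups vanish. There is no $\lim^1$ term, since $H^{j-1}(Z;\pi_j\Phi)=0$ for $j\geq3$.

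For existence, attach cones to $X$ along all pointed maps from $S^i\wedge\gm^{\wedge2}\wedge U_+$, with $U$ smooth and $i\geq n-1$. Repeat this countably often, and call the result $B$. Then $\tau_{\leq n-2}B=P_X$. By compactness of the sources and Fact~\ref{fact:morel}(3), we have $(\pi_iB)_{-2}=0$ for $i\geq n-1$. The sources have no reduced cohomology with small coefficients, so $B$ and $X$ have the same cohomology with such coefficients. Hence $B$ is an effective model.
\end{proof}

\begin{defn}[Fundamental triple]\label{def:triple}
Let $H_n(P^e;w)$ be the group of transformations $H^n(P^e;\N^w_n)\to\N_0(k)$ that are natural in the homotopy module $\N$. The \emph{fundamental class} $[X]\in H_n(P_X^e;w_X)$ is the transformation $u\mapsto\int_Xu|_X$, where we restrict along the lift $X\to P^e_X$. The \emph{fundamental triple} of $X$ is $(P_X,w_X,\pm[X])$.
\end{defn}

For an ordinary space $P$, the group of natural transformations $H^n(P;A^w)\to A$ on abelian groups $A$ is $H_n(P;\bZ^w)$. This explains the notation. By Lemma~\ref{lem:model}, an equivalence $\varphi:P_X\to P_Y$ with $\varphi^*w_Y=w_X$ induces an isomorphism $\varphi_*$ of the groups $H_n$.

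\begin{thm}[Classification]\label{thm:class}
An equivalence $\varphi:P_X\to P_Y$ is induced by an $\bA^1$-weak equivalence $X\to Y$ if and only if $\varphi^*w_Y=w_X$ and $\varphi_*[X]=\pm[Y]$.
\end{thm}

\subsection*{Proof of Theorem~\ref*{thm:class}}

\subsubsection*{Step 1: Necessity}
An equivalence $f$ has degree $\pm1$, and preserves the orientation character by Lemma~\ref{lem:wu}. Corollary~\ref{cor:dual}(1) gives $\int_X\circ f^*=\pm\int_Y$. By uniqueness of lifts, $f$ is compatible with the maps to the effective models, so it preserves the fundamental class up to sign.

\subsubsection*{Step 2: The obstruction}
For the converse, use $\varphi$ to identify $P_X$ and $P_Y$ with a single space $P$, and put $\pi=\pi_1P$. We want to lift $X\to P$ along $Y\to P$. Let $M=\pi_{n-1}Y$, and let $u\in H^n(P;M)$ be the $k$-invariant of $Y$. The first obstruction is $u|_X$. All further obstructions lie in cohomology of degree greater than $\dim X$, and vanish. Note that $u|_Y=0$.

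\subsubsection*{Step 3: The obstruction is a characteristic number}
Choose $\M$ as in Lemma~\ref{lem:stab}. Since $n\geq3$, we obtain isomorphisms $H^n(Z;M)\cong H^n(Z;\M_n)$, natural in the effective space $Z$. Choose $\M\to\N^w$ as in Corollary~\ref{cor:dual}(2), and let $\bar u\in H^n(P^e;\N^w_n)$ be the image of $u|_{P^e}$. By assumption,
\[
\textstyle\int_X\bar u|_X=\pm\int_Y\bar u|_Y=0.
\]
The left side is the image of $u|_X$ under the isomorphisms
\[
H^n(X;M)\cong H^n(X;\M_n)\cong H^n(X;\N^w_n)\cong\N_0(k).
\]
Hence $u|_X=0$, and there is a map $f:X\to Y$ that induces $\varphi$.

\subsubsection*{Step 4: End of proof}
Let $L$ be an ample class on $Y$. It comes from $H^1(P;\gm)$, so $L^n$ comes from $H^n(P^e;\K^M_n)$. Evaluating the fundamental classes on it gives $\deg f^*L^n=\pm\deg L^n\neq0$. So $f$ has degree $\pm1$, and it is an equivalence by Theorem~\ref{thm:degreeone}. \qed

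\begin{rem}
The fundamental class cannot be omitted. The threefolds $\bP^1\times\bP^2$ and the blow-up of $\bP^3$ along a line are $\bP^2$-bundles over $\bP^1$. Both have fundamental group $\pi_1(\bP^1)\times\gm$, and the splitting can be chosen so that $w$ is the second projection. But the cubic form on the Picard group takes values in $3\bZ$ only for the first one.
\end{rem}

\section{Strong groups generated by tori}\label{sec:groups}

The main results of this section are Proposition~\ref{prop:gen}, which shows that subgroups generated by images of tori are automatically strong, and the Nakayama lemma, Proposition~\ref{prop:nak}. We begin with some local algebra, in the spirit of \cite[Ch.~2]{Morel}. Throughout, $G$ is a strong group.

\subsection{Leading terms}

Let $S$ be the henselization of a smooth variety at a point $z$ of codimension $d\geq1$, with residue field $\kappa$. Choose a coefficient field and coordinates $t_1,\dots,t_d$. Put $t=t_d$ and $S'=\{t=0\}$. Then $S\to\bA^1\times S'$ is a limit of Nisnevich neighborhoods of $0\times S'$. For $\gamma\in G(\gm\times S)$, let $\bar\gamma$ be its restriction to $\gm\times S'$, and let $\gamma(t)\in G(S[1/t])$ be its value at $t$.

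\begin{lem}\label{lem:loc}\leavevmode
\begin{enumerate}
\item Every $G$-torsor on $S[1/t]$ is trivial.
\item Every $g\in G(S[1/t])$ is of the form $\gamma(t)$, and $\bar\gamma$ depends only on $g$. We have $g\in G(S)$ if and only if $\bar\gamma\in G(S')$, and in that case $\bar\gamma=g|_{S'}$.
\item If $d\geq3$, then every $G$-torsor on $S\setminus z$ is trivial. If $d=2$, then every such torsor is pulled back from the torsor on $\bA^2_\kappa\setminus0$ with some transition function $\gamma\in G_{-2}(\kappa)$. Each of these two torsors is trivial only if $\gamma=1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) This is clear for $d=1$. In general, the torsor is trivial outside a divisor $\{f=0\}$, with $f$ prime to $t$. After a linear change of $t_1,\dots,t_{d-1}$, Weierstrass preparation makes $f$ a distinguished polynomial in $t_1$ over the henselian scheme $S''$ with coordinates $t_2,\dots,t_d$. Then $S\to\bA^1\times S''$ is a limit of Nisnevich neighborhoods of $\{f=0\}$. By gluing with the trivial torsor, we see that our torsor comes from $\bA^1\times S''[1/t]$. There it is trivial, by homotopy invariance and induction.

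(2) Glue the trivial torsors on $S$ and $\gm\times S'$ along $g$. The resulting torsor on $\bA^1\times S'$ is trivial. So $g=\gamma_0(t)g_0$, with $\gamma_0\in G(\gm\times S')$ and $g_0\in G(S)$. This proves the first assertion.

Suppose next that $\delta\in G(\gm\times S)$ has $\bar\delta=1$. Consider the essentially smooth scheme $W=\{sv=t\}\subset\bA^2\times S$ and its divisor $D=\{s=0\}=\bA^1\times S'$, whose complement is $\gm\times S$. By homotopy purity, the obstruction to extending $\delta$ over $W$ lies in
\[
[W/(W\setminus D),BG]_*=G_{-1}(D)=G_{-1}(S').
\]
It can be computed on the transversal slice $\{v=0\}$, where $\delta$ restricts to $\bar\delta=1$. So $\delta$ extends. Its restriction to $D$ is independent of $v$, and hence equals $1$. Restricting to $\{v=1\}\cong S$ shows that $\delta(t)\in G(S)$ and $\delta(t)|_{S'}=1$.

For arbitrary $\gamma$, apply this to $\delta=\bar\gamma^{-1}\gamma$. We get $\gamma(t)=\bar\gamma(t)g'$, with $g'\in G(S)$ and $g'|_{S'}=1$. If $\gamma(t)\in G(S)$, then $\bar\gamma$ extends to $\bA^1\times S'$ by gluing. It therefore lies in $G(S')$ and equals $\gamma(t)|_{S'}$. The converse is clear. In particular, $\gamma(t)=1$ implies $\bar\gamma=1$.

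(3) By (1) and gluing, the torsor comes from
\[
(\bA^1\times S')\setminus z=(\gm\times S')\cup(\bA^1\times(S'\setminus z)),
\]
and is trivial on the first open set. On the second it is pulled back from $1\times(S'\setminus z)$, so it is trivial there as well. The transition function lies in $G^{\gm}(S'\setminus z)$. If $d\geq3$, it extends to $S'$, and the torsor is trivial. If $d=2$, the first paragraph of the proof of (2), applied to $G^{\gm}$, replaces it by an element $\gamma\in G(\gm^2\times\Spec\kappa)$. After multiplying on the two sides by functions of one variable, we may assume that $\gamma\in G_{-2}(\kappa)$.

If the torsor is trivial on $S\setminus z$, then the one on $\bA^2_\kappa\setminus0$ extends to $\bA^2_\kappa$, and so is trivial. In that case $\gamma$ is a product of a function of $t_1$ and a function of $t_2$, which forces $\gamma=1$.
\end{proof}

We will often extend a section or a torsor across a closed subset, in situations where the extension is unique. By gluing and Noetherian induction, it is enough to extend it from $S\setminus z$ to $S$, where $z$ is a generic point of the locus over which it is not yet defined.

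\begin{cor}\label{cor:hartogs}
Let $H\subseteq G$ be a strong subgroup. Then $H(U)=G(U)\cap H(k(U))$ for every smooth variety $U$, so $H$ is determined by its values on fields. Sections of $G/H$ extend uniquely across closed subsets of codimension at least two.
\end{cor}
\begin{proof}
By Fact~\ref{fact:morel}(2), the first claim can be checked at points of codimension one, where it follows from Lemma~\ref{lem:loc}(2). It implies uniqueness in the second claim. A section of $G/H$ on $S\setminus z$, with $d\geq2$, defines an $H$-torsor whose induced $G$-torsor is trivial. By Lemma~\ref{lem:loc}(3), the $H$-torsor is trivial. So the section lifts to $G(S\setminus z)=G(S)$.
\end{proof}

\begin{construction}[Specialization to the normal bundle]\label{cons:sp}
Let $Z$ be a smooth divisor in an essentially smooth scheme $U$, and let $\nu$ be its normal bundle with the zero section removed. On the small Nisnevich site of $Z$, let $G^+\subseteq G^\times$ be the sheaves with stalks $G(S)\subseteq G(S[1/t])$, where $t$ is a local equation of $Z$. Let $G^\nu$ be the direct image of $G$ from $\nu$. By Lemma~\ref{lem:loc}(2), the rule $\gamma(t)\mapsto\bar\gamma$ defines a homomorphism $\spc:G^\times\to G^\nu$, where $t$ is used to trivialize $\nu$. It does not depend on $t$, and it induces a bijection $G^\times/G^+\to G^\nu/G$.

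By Lemma~\ref{lem:loc}(1), a $G$-torsor $\sP$ on $U\setminus Z$ defines a $G^\times$-torsor on $Z$. Its reductions to $G^+$ are the extensions of $\sP$ to $U$. Pushing out along $\spc$ gives a $G$-torsor $\spc(\sP)$ on $\nu$, and a bijection
\begin{equation}\label{eq:ext}
\{\text{extensions of $\sP$ to $U$}\}\cong\{\text{descents of $\spc(\sP)$ to $Z$}\}.
\end{equation}
The construction is natural in $G$ and commutes with \'etale base change. If $Z$ is the zero section of a line bundle $U$, then $\spc(\sP)=\sP$.
\end{construction}

\subsection{Subgroups and quotients}

A subsheaf of groups $H\subseteq G$ is strong if and only if $G/H$ is $\bA^1$-invariant. Indeed, $G/H$ is the fiber of $BH\to BG$, and an $H$-torsor is a $G$-torsor $\sP$ with a section of $\sP/H$. In particular, kernels of homomorphisms of strong groups are strong. By the next result, so are images.

\begin{prop}[Quotients]\label{prop:quot}
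If $K\subseteq G$ is a strong normal subgroup, then $Q=G/K$ is strong.
\end{prop}
\begin{proof}
The sheaf $Q$ is $\bA^1$-invariant. We must show that every $Q$-torsor $\sQ$ on $\bA^1\times U$ is pulled back from $U$.

If $U$ is the spectrum of a field, then $\sQ$ is given by transition functions over the henselian local fields at finitely many closed points. These lift to $G$. So $\sQ$ is induced from a $G$-torsor, and is trivial.

Suppose that $U$ is a henselian trait with uniformizer $t$, and let $Z=\bA^1_\kappa$ be the special fiber. Choose a section $\sigma$ of $\sQ$ over the generic fiber. We have $Q^\times=G^\times/K^\times$ by Lemma~\ref{lem:loc}(1), and $Q^\nu=G^\nu/K^\nu$. So $\spc$ descends to $Q$, and $Q^+=\spc^{-1}(Q)$. After trivializing $\sQ|_Z$, the section $\sigma$ has a leading term
\[
\spc(\sigma)\in Q(\gm\times\bA^1_\kappa)=Q(\gm\times\Spec\kappa).
\]
Lift it to $\gamma\in G(\gm\times\Spec\kappa)$. The section $\sigma\gamma(t)^{-1}$ has trivial leading term, so it extends across $Z$, and $\sQ$ is trivial.

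For general $U$, there is at most one isomorphism from $\sQ$ to the pullback of $\sQ|_{0\times U}$ that is the identity along $0\times U$. By the two cases above, it exists over the complement of a closed subset of $U$ of codimension at least two. It extends by Corollary~\ref{cor:hartogs}.
\end{proof}

A \emph{torus map} is a morphism of sheaves of sets $x:T\to G$, where $T$ is a torus. It is \emph{pointed} if $x(1)=1$. The following proof adapts the induction on degrees that Milnor and Tate used to compute the $K$-theory of $F(t)$ in \cite{Milnor}.

\begin{prop}[Generation by symbols]\label{prop:gen}
Let $x_\alpha:T_\alpha\to G$ be a family of torus maps.
\begin{enumerate}
\item There is a unique strong subgroup $H\subseteq G$ such that, for every field $F$, the group $H(F)$ is generated by the sets $x_\alpha(T_\alpha(F))$.
\item For every torus $T$ and field $F$, the group $H(T_F)$ is generated by the maps $x_\alpha\circ m$, where $m:T_F\to T_\alpha$ is a morphism of $k$-schemes.
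\end{enumerate}
\end{prop}
\begin{proof}
(1) Define $H(F)$ as stated. Let $H(U)$ consist of the sections of $G$ whose value at every point $u\in U$ lies in $H(k(u))$. This is a subsheaf with the given values on fields, and sections of $G/H$ are determined by their values at points. So it suffices to show that every $\sigma\in(G/H)(\bA^1_F)$ takes the same value at all $F$-points.

For a closed point $y\in\bA^1_F$, let $p\in F[t]$ be its minimal polynomial, $O_y$ its henselian local ring, and $K_y$ the fraction field. Every $h\in H(K_y)$ is of the form $\gamma(p)$, where
\begin{equation}\label{eq:word}
\gamma(s)=\textstyle\prod_j x_{\alpha_j}(u_js^{e_j})^{\pm1},
\end{equation}
with $u_j\in T_{\alpha_j}(O_y)$ and cocharacters $e_j$.

Represent the generic value of $\sigma$ by $g\in G(F(t))$. For every $y$, we can write $g=g_yh_y$ with $g_y\in G(O_y)$ and $h_y\in H(K_y)$. Among the finitely many points where $g$ is not regular, choose $y$ of maximal degree $d$, and write $h_y=\gamma(p)$ as in \eqref{eq:word}. Replace each coordinate of each $u_j$ by the polynomial of degree less than $d$ that has the same value at $y$. This gives a word $\gamma'$ with $\bar\gamma'=\bar\gamma$, and an element $h'=\gamma'(p)\in H(F(t))$. By Lemma~\ref{lem:loc}(2), $gh'^{-1}$ is regular at $y$. Moreover, $h'$ is regular at all other points of degree at least $d$. After finitely many such replacements, we have $g\in G(\bA^1_F)=G(F)$.

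Now let $y$ be an $F$-point. The element $h_y=g_y^{-1}g=\gamma(p)$ lies in $G(O_y)$. By Lemma~\ref{lem:loc}(2), its value at $y$ is $\bar\gamma(1)$, which lies in $H(F)$. Thus $\sigma(y)=gH(F)$ is independent of $y$.

(2) Let $g\in H(\gm\times\Spec F)$. At $y=0$, write $g(t)=\gamma(t)$ with $\gamma$ as in \eqref{eq:word}. Then $g=\bar\gamma$ by Lemma~\ref{lem:loc}(2), which proves the claim for $T=\gm$. Suppose that it holds for $T$. Then $H^T\subseteq G^T$ has the same values on fields as the subgroup generated by the torus maps $u\mapsto x_\alpha(u\cdot m_0)$, where $m_0:T\to T_\alpha$ runs through the homomorphisms. These two strong subgroups agree. The case of $\gm$, applied to $H^T$, gives the claim for $T\times\gm$.
\end{proof}

We say that the $x_\alpha$ \emph{generate} $H$. A strong group is \emph{finitely generated} if it is generated by finitely many pointed torus maps.

Suppose that $G$ and a subgroup $K$ are generated by torus maps. Every element of $G(F)$ or $K(F)$ is then a value of a single torus map. So the normal closure of $K$ and the commutator subgroup $[G,K]$, formed field by field, are again generated by torus maps. By Proposition~\ref{prop:gen}, they are strong, and their sections over a torus $T$ are the normal closure of $K(T)$ in $G(T)$ and the group $[G(T),K(T)]$.

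\subsection{A Nakayama lemma}

\begin{lem}\label{lem:nilp}
For every torus $T$, the group of pointed maps $T\to G$ is nilpotent.
\end{lem}
\begin{proof}
We first show that $G_{-1}(k)$ has class at most two. A triple commutator in this group has the form $t\mapsto\psi(t,t,t)$, for a pointed map $\psi:\gm^{\wedge3}\to G$. In $\K^{MW}_2$ we have $[t][t]=[-1][t]$. We also have $[-1][-1]=0$, as $k$ is algebraically closed. Apply Fact~\ref{fact:morel}(4) to $G^{\gm}$, in two adjacent variables at a time. This gives
\[
\psi(t,t,t)=\psi(-1,t,t)=\psi(-1,-1,t)=1.
\]
Now let $T=\gm^b$. The maps that are trivial on $\{t_i=1\}$ form a normal subgroup isomorphic to $(G^{T'})_{-1}(k)$, with $T'=\gm^{b-1}$. The group of pointed maps is the product of these $b$ nilpotent normal subgroups. It is nilpotent by Fitting's theorem.
\end{proof}

\begin{prop}[Nakayama lemma]\label{prop:nak}
Let $G$ be finitely generated.
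\begin{enumerate}
\item If a strong subgroup $H$ maps onto $G/[G,G]$, then $H=G$.
\item If $K$ is the normal closure of finitely many torus maps and $[G,K]=K$, then $K=1$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $x_i$ be the generators of $G$ and, in (2), let $\rho_j$ be the normal generators of $K$. Composing with projections, we may assume that they are all defined on the same torus $T=\gm^b$. For a finitely generated subgroup $A\subset k^\times$, let $\Sigma_A$ be the monoid of morphisms $T\to T$ that are given by Laurent monomials with coefficients in $A$. Let $\Lambda_A\subseteq G(T)$ be generated by the $x_i\circ m$ with $m\in\Sigma_A$. The monoid $\Sigma_A$ acts on $\Lambda_A$ by group endomorphisms, and $G(T)=\bigcup_A\Lambda_A$ by Proposition~\ref{prop:gen}(2).

Choose generators $a_1,\dots,a_c$ of $A$. Each $x_i\circ m$ is the restriction to $T\times\{(a_1,\dots,a_c)\}$ of a pointed map $T\times\gm^c\to G$. So $\Lambda_A$ is nilpotent by Lemma~\ref{lem:nilp}.

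(1) We have $G(T)=H(T)[G(T),G(T)]$. Choose $A$ so large that every $x_i$ lies in $H(T)[\Lambda,\Lambda]$, where $\Lambda=\Lambda_A$. Applying $\Sigma_A$ gives $\Lambda=(\Lambda\cap H(T))[\Lambda,\Lambda]$. As $\Lambda$ is nilpotent, it is contained in $H(T)$. So $H$ contains all generators of $G$.

(2) Each $\rho_j$ is a product of commutators between elements of $G(T)$ and products of conjugates of maps $(\rho_l\circ m)^{\pm1}$. Choose $A$ so large that $\Sigma_A$ contains every $m$ that occurs here, and that $\Lambda=\Lambda_A$ contains the $\rho_j$ and every element of $G(T)$ that occurs. Let $\Lambda'$ be the normal closure in $\Lambda$ of all $\rho_j\circ m$ with $m\in\Sigma_A$. It is stable under $\Sigma_A$, and $\rho_j\in[\Lambda,\Lambda']$. Hence $\Lambda'=[\Lambda,\Lambda']$. Nilpotence gives $\Lambda'=1$.
\end{proof}

\section{The Whitehead theorem for cellular varieties}\label{sec:cell}

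We now show that fundamental groups of cellular varieties satisfy the finiteness hypotheses of the Nakayama lemma, and deduce Theorem~\ref{intro:whitehead}.

\subsection{A presentation of the fundamental group}

Let $\bF_r$ be the fundamental group of a wedge of $r$ copies of $\bP^1\simeq\Sigma\gm$. It is the free strong group on $r$ pointed maps $x_i:\gm\to\bF_r$. These maps generate $\bF_r$: the subgroup that they generate is strong, so the identity factors through it.

\begin{thm}[Presentation]\label{thm:pres}
Let $X$ be an $\bA^1$-connected cellular variety with $r$ cells of codimension one and $s$ cells of codimension two. Then $\pi_1X$ is the quotient of $\bF_r$ by the normal closure of $s$ pointed maps $\gm^{\wedge2}\to\bF_r$. For every field $F$, the group $(\pi_1X)(F)$ is generated by the elements $x_i(a)$ with $a\in F^\times$, and its finitely generated subgroups are nilpotent.
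\end{thm}
\begin{proof}
By Propositions~\ref{prop:quot} and \ref{prop:gen}, a quotient as in the statement is strong and has the evident universal property. The group $\pi_1X$ represents the functor that sends a strong group $G$ to the set of $G$-torsors on $X$ with a trivialization at the base point. Place the base point in the open cell, where this functor is trivial, and add the other cells one at a time.

So let $U\subseteq X$ be open, and let $Z\subset U$ be a closed cell of codimension $c$. Suppose that the functor of $U\setminus Z$ is represented by a group $G_0$ of the required form, with universal torsor $\sP_0$. Let $\sP$ be induced from $\sP_0$ by a homomorphism $G_0\to G$. We determine its extensions to $U$. The normal bundle of $Z$ is trivial, by the Quillen--Suslin theorem.

If $c=1$, then $\spc(\sP_0)$ is a torsor on $\gm\times Z$, and is therefore trivial. Fix a trivialization. By \eqref{eq:ext}, the extensions of $\sP$ are in natural bijection with
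\[
(G^{\gm}/G)(Z)=G_{-1}(Z)=G_{-1}(k).
\]
So the cell adds one free generator.

If $c\geq2$, then extensions are unique. If $c\geq3$, they exist by Lemma~\ref{lem:loc}(3), and the cell changes nothing.

If $c=2$, apply Construction~\ref{cons:sp} to the exceptional divisor in the blow-up of $U$ along $Z$. This gives a torsor $\spc(\sP_0)$ on the punctured normal bundle $(\bA^2\setminus0)\times Z$. It is pulled back from $\bA^2\setminus0$, where it has a transition function $\rho\in(G_0)_{-2}(k)$. We claim that $\sP$ extends if and only if $\rho$ becomes trivial in $G$.

By Lemma~\ref{lem:loc}(3), $\sP$ extends if and only if it does so at the generic point $z$ of $Z$. On the punctured henselization at $z$, it is pulled back from a torsor $\sP'$ on $\bA^2_{k(z)}\setminus0$, and it extends if and only if $\sP'$ is trivial. The blow-up of $\bA^2$ is a line bundle over $\bP^1$, so $\sP'=\spc(\sP')$. This is the restriction of $\spc(\sP)$ to the fiber over $z$, which proves the claim. So the cell adds the relation $\rho$, and we lift $\rho$ to the free group.

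Finally, finitely many elements of $(\pi_1X)(F)$ are values of pointed maps on a common torus $T$ at a common point of $T(F)$. They generate a nilpotent group by Lemma~\ref{lem:nilp}.
\end{proof}

\begin{rem}
Already $\bF_2$ is not nilpotent. Consider the strong group of unitriangular matrices of size $c+1$ with $(i,j)$-entry in $\K^M_{j-i}$. Send the two generators to $1+\{a\}E_{12}$ and $1+\{b\}(E_{23}+\dots+E_{c,c+1})$. An iterated commutator of length $c$ then has the entry $\pm\{a,b_1,\dots,b_{c-1}\}$.
\end{rem}

\subsection{Detecting weak equivalences}

\begin{thm}[Whitehead theorem]\label{thm:whitehead}
A map $f:X\to Y$ of $\bA^1$-connected cellular varieties is an $\bA^1$-weak equivalence if and only if $f^*:CH^*(Y)\to CH^*(X)$ is an isomorphism.
\end{thm}

\subsection*{Proof of Theorem~\ref*{thm:whitehead}}

Necessity is clear. Assume that $f^*$ is an isomorphism.

\subsubsection*{Step 1: Untwisted coefficients}
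We claim that
\begin{equation}\label{eq:triv}
H^*(Y,X;M)=0\quad\text{for every abelian strong group $M$ with trivial action.}
\end{equation}
The Gysin triangles of the cells split, so the motives of $X$ and $Y$ are sums of objects $\bZ(c)[2c]$. Hence $f$ is an isomorphism on motives. Over a field of characteristic zero and finite $2$-cohomological dimension, the functor from $SH(k)$ to motives is conservative on compact objects \cite{Ba18}. So $\Sigma^\infty f$ is an equivalence, and \eqref{eq:triv} holds for the terms of a homotopy module.

By Lemma~\ref{lem:stab}, it remains to treat small $M$. For both varieties, $H^0(-;M)=M(k)$, and $H^i(-;M)=0$ if $i\geq2$. Since $M_{-2}=0$, every pointed map $\gm\to M$ is a homomorphism. This gives a natural map
\[
\Pic(X)\otimes M_{-1}(k)\to H^1(X;M)=\Hom(\pi_1X,M).
\]
It is bijective by Theorem~\ref{thm:pres}, because the relations impose no condition on homomorphisms to $M$ or to $\gm$. The same holds for $Y$, and \eqref{eq:triv} follows.

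\subsubsection*{Step 2: Surjectivity on fundamental groups}
Put $G=\pi_1X$ and $\pi=\pi_1Y$. The cokernel $M$ of $G\to\pi/[\pi,\pi]$ is an abelian strong group. The projection $\pi\to M$ is a class in $H^1(Y;M)$ that vanishes on $X$. By \eqref{eq:triv} it is zero, so $M=0$. Proposition~\ref{prop:nak}(1) shows that $G\to\pi$ is surjective.

\subsubsection*{Step 3: Injectivity on fundamental groups}
Let $K$ be the kernel of $G\to\pi$. We first show that it is the normal closure of finitely many torus maps. Present $\pi$ as a quotient of $\bF_r$ with relations $\rho_j$, and lift $\bF_r\to\pi$ to $\lambda:\bF_r\to G$. For each generator $x_i$ of $G$, choose $x_i'\in\bF_r(\gm)$ with the same image in $\pi$. Let $K_0\subseteq K$ be the normal closure of the maps $\lambda(\rho_j)$ and $x_i^{-1}\lambda(x_i')$. Then $\lambda$ induces a left inverse to $G/K_0\to\pi$, so $K_0=K$.

Put $M=K/[G,K]$, and consider the central extension of strong groups
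\[
1\to M\to G/[G,K]\to\pi\to1.
\]
Its class in $H^2(B\pi;M)$ vanishes on $X$, and hence on $Y$ by \eqref{eq:triv}. So $Y\to B\pi$ lifts, and the extension splits. We obtain a homomorphism $G\to M$ that restricts to the projection on $K$. By \eqref{eq:triv}, every homomorphism $G\to M$ factors through $\pi$. Thus $M=0$, and $K=1$ by Proposition~\ref{prop:nak}(2).

\subsubsection*{Step 4: End of proof}
Suppose that $f$ is not an equivalence. By Lemma~\ref{lem:hur}, there are $q\geq2$ and a $\pi$-module $M\neq0$ with
\begin{equation}\label{eq:rep}
\Hom_\pi(M,-)=H^q(Y,X;-).
\end{equation}
Let $M_0\subseteq M$ be generated by all pointed torus maps. It is a submodule, since $\pi$ is generated by torus maps. We have $(M/M_0)_{-i}(k)=0$ for $i\geq1$. By Lemma~\ref{lem:van}(2), neither $X$ nor $Y$ has cohomology of positive degree with coefficients in $M/M_0$. So \eqref{eq:rep} gives $M=M_0$.

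Thus $M$ is the filtered union of the submodules generated by finitely many pointed torus maps. The right side of \eqref{eq:rep} commutes with filtered colimits, so $M$ equals one of these submodules. It follows that the strong group $\Gamma=M\rtimes\pi$ is finitely generated, and that $M\subseteq\Gamma$ is the normal closure of finitely many torus maps. The quotient $M/[\Gamma,M]$ has trivial action, so it vanishes by \eqref{eq:rep} and \eqref{eq:triv}. Proposition~\ref{prop:nak}(2) gives $M=0$, a contradiction. \qed

\section{The homotopy types of $\bP^1$-bundles over $\bP^2$}\label{sec:bundles}

We finish by applying the Whitehead theorem to the homotopy types of \cite{AKW}. The necessary maps are supplied by the classification of vector bundles. Twists by a line bundle $D$ are local coefficients for the group $\gm$, so Lemma~\ref{lem:van} applies to them.

\begin{fact}[{Asok--Fasel, \cite[Thms.~3.3, 4.17 and \S6]{AF}}]\label{fact:af}
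There is a $\gm$-equivariant exact sequence
\[
0\to\mathbf T'_4\to\pi_3(BGL_2)\to\mathbf{GW}^2_3\to0,
\]
where $\mathbf T_4'$ is an extension of a quotient of $\K^M_4/12$ by a quotient of $\mathbf I^5$. For a line bundle $D$ on a smooth variety $X$, the group $H^3(X;\mathbf{GW}^2_3(D))$ is the cokernel of $\Sq^2+c_1(D):CH^2(X)/2\to CH^3(X)/2$.
\end{fact}

\begin{thm}\label{thm:bundles}
Let $X$ be a projective cellular threefold, and let $\sE$ be a rank-two bundle on $\bP^2$. Every isomorphism of graded rings $\varphi:CH^*(\bP(\sE))\to CH^*(X)$ is induced by an $\bA^1$-weak equivalence.
\end{thm}
\begin{proof}
Let $c_1,c_2\in\bZ$ be the Chern classes of $\sE$. Let $h$ be the hyperplane class and $\lambda$ the class of the tautological subbundle. These two classes generate the Chow ring, with relations $h^3=0$ and $\lambda(c_1h-\lambda)=c_2h^2$. Choose line bundles $A$ and $L$ on $X$ with classes $\varphi(h)$ and $\varphi(\lambda)$, and put $D=A^{\otimes c_1}$. Let $X'\to X$ be a Jouanolou device. Rank-$r$ bundles on $X'$ are classified by maps $X\to BGL_r$; see \cite{Morel,AHW}.

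Since $\dim X=3$, the only obstruction to splitting a trivial line off $A^{\oplus3}$ on $X'$ lies in $H^3(X;\K^{MW}_3(A^{\otimes3}))$. The kernel of $\K^{MW}_j\to\K^M_j$ is $\mathbf I^{j+1}$, and $(\mathbf I^{j+1})_{-j}(k)=I(k)=0$. By Lemma~\ref{lem:van}(2), the obstruction group injects into $CH^3(X)$. The obstruction is pulled back from $B\gm$, so its image is a multiple of $\varphi(h)^3=0$. We obtain a morphism $g:X'\to\bP^2$ with $g^*\mathcal O(1)=A$.

The bundles $g^*\sE$ and $L\oplus(D\otimes L^{-1})$ have the same determinant $D$ and the same second Chern class. The first invariant of a rank-two bundle with determinant $D$ lies in $H^2(X;\K^{MW}_2(D))$ and lifts the second Chern class \cite[\S6]{AF}. As above, this group injects into $CH^2(X)$. So the only obstruction to an isomorphism between the two bundles lies in $H^3(X;\pi_3(BGL_2)(D))$.

This group is zero. The sheaf $\mathbf T'_4$ does not contribute, because $(\mathbf T_4')_{-3}(k)=0$. The isomorphism $\varphi$ commutes with $\Sq^2$, since the rings are generated by divisors. On $CH^2(\bP(\sE))/2$, the operation $\Sq^2+c_1h$ is multiplication by $K_{\bP(\sE)}+c_1h\equiv h$, which maps onto $CH^3(\bP(\sE))/2$. Now apply Fact~\ref{fact:af}.

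Thus $L$ is a subbundle of $g^*\sE$. It defines a morphism $X'\to\bP(\sE)$ that induces $\varphi$, and Theorem~\ref{thm:whitehead} applies.
\end{proof}

Recall that $\bA^1$-$h$-cobordism is the equivalence relation on smooth proper varieties generated by $X_0\sim X_1$, where $X_0$ and $X_1$ are the fibers over $0$ and $1$ of a proper surjective morphism $W\to\bA^1$, the variety $W$ is smooth, and both inclusions are $\bA^1$-weak equivalences \cite{AM}. Below, projective bundles have positive relative dimension.

\begin{cor}\label{cor:fano}
Let $X$ be the blow-up of the quadric $Q=\{x_0x_3-x_1x_2+x_4^2=0\}\subset\bP^4$ along the twisted cubic $C=\{(s^3:s^2t:st^2:t^3:0)\}$. Let $\sE$ be a rank-two bundle on $\bP^2$ with $c_1=0$ and $c_2=5$. Then $X$ is $\bA^1$-weakly equivalent to $\bP(\sE)$, but it is not $\bA^1$-$h$-cobordant to any projective bundle.
\end{cor}
\begin{proof}
Such bundles $\sE$ exist by \cite{Schw}. The $\gm$-action with weights $(-3,-1,1,3,0)$ preserves $Q$ and $C$, and has four fixed points on $Q$. At the two that lie on $C$, the normal weights are $\pm(3,4)$. So the action on $X$ has finitely many fixed points, and $X$ is cellular by the theorem of Bia{\l}ynicki-Birula.

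Let $H$ be the hyperplane class and $E$ the exceptional divisor. Then $H^3=2$, $H^2E=0$, $HE^2=-3$ and $E^3=-7$. In the basis $a=H-E$, $b=2H-E$ of $\Pic(X)$, this becomes
\[
a^3=0,\qquad a^2b=-1,\qquad ab^2=0,\qquad b^3=5.
\]
The intersection pairing on $CH^*(X)$ is perfect. Hence $a^2$ and $ab$ form a basis of $CH^2(X)$, and $CH^*(X)=\bZ[a,b]/(a^3,b^2+5a^2)$. This is the Chow ring of $\bP(\sE)$, so Theorem~\ref{thm:bundles} gives the first claim.

An $\bA^1$-$h$-cobordism is smooth over a Zariski neighborhood of $\{0,1\}$, so it preserves the number $(-K)^3$. We have $-K_X=2b-a$, and $(-K_X)^3=34$. An $\bA^1$-connected projective bundle of dimension three and Picard rank two has a rationally connected base of Picard rank one. It is therefore a $\bP^2$-bundle over $\bP^1$, with $(-K)^3=54$, or a $\bP^1$-bundle over $\bP^2$, with $(-K)^3=54+2(c_1^2-4c_2)$. The equation $c_1^2-4c_2=-10$ has no solution modulo $4$.
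\end{proof}

\begin{question}
Does Theorem~\ref{thm:whitehead} hold for all $\bA^1$-connected smooth projective varieties, with motives in place of Chow groups? Our proof of the Nakayama lemma uses generation by tori. For threefolds, Theorem~\ref{thm:degreeone} reduces the question to the fundamental group.
\end{question}

\end{document}
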